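# A short proof of the strong-coupling series for the confined Fröhlich polaron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brooks and Mitrouskas proved that every low-lying eigenvalue of the confined Fröhlich polaron has an asymptotic series in inverse powers of the coupling constant. We give a short proof. It rests on one inequality for the interaction, which does not involve the coupling constant, and on a linear recursion for the resolvent. The same argument gives a remainder bound of size $C^{b+1}\sqrt{(b+1)!}\,\alpha^{-b-1}$ at every level, degenerate or not.

## 1. Introduction

### Setting and result

Let $\Omega\subset\mathbb R^3$ be open and bounded. Let $T=-\Delta_\Omega$ be the Dirichlet Laplacian, and put $v_x(y)=T^{-1/2}(x,y)$. Let $\mathcal F$ be the bosonic Fock space over $L^2(\Omega)$, with number operator $N$ and fields $\phi(f)=a(f)+a^*(f)$. The Fröhlich Hamiltonian on $\mathcal H=L^2(\Omega)\otimes\mathcal F$ is
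$$
\mathfrak H_\alpha=T+\alpha^{-1}\phi(v_x)+\alpha^{-2}N .
$$
It is defined as a quadratic form on the form domain $\mathcal Q$ of $T+N$.

The Pekar functional is $\mathcal E(u)=\|\nabla u\|^2-\|T^{-1/2}|u|^2\|^2$. Let $e^{\rm P}$ be its infimum over $L^2$-normalized $u\in H^1_0(\Omega)$. We assume:

**(H)** There are a normalized minimizer $\psi>0$ and a constant $\tau>0$ such that $\mathcal E(u)\ge e^{\rm P}+\tau\|u-\psi\|_{H^1}^2$ for all normalized, nonnegative $u\in H_0^1(\Omega)$.

Assumptions 1 and 2 of [2] imply (H), and (H) holds for balls [6]. No regularity of $\partial\Omega$ is assumed.

Put $\varphi=T^{-1/2}\psi^2$, $P=|\psi\rangle\langle\psi|$ and $Q=1-P$. The Pekar Hamiltonian on $L^2(\Omega)$ and the Bogoliubov Hamiltonian on $\mathcal F$ are
$$
h=T-2(T^{-1}\psi^2)+\|\varphi\|^2-e^{\rm P},\qquad
\mathbb H=N-\big\langle\psi,\phi(v_x)\,Qh^{-1}Q\,\phi(v_x)\psi\big\rangle_{L^2(\Omega)} .
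$$
Let $\mathscr E^{(n)}(\alpha)$ and $\mathsf E^{(n)}$ be the $n$th min–max values of $\mathfrak H_\alpha$ and $\mathbb H$. We check below that $\mathbb H$ is well defined and that every $\mathsf E^{(n)}$ is a discrete eigenvalue.

**Theorem.** *Assume (H) and fix $n\ge1$. There are real numbers $(E_\ell)_{\ell\ge0}$ with $E_0=\mathsf E^{(n)}$, and constants $C,\alpha_0>0$, with the following properties. For $\alpha\ge\alpha_0$, $\mathscr E^{(n)}(\alpha)$ is a discrete eigenvalue, and for every $b\ge0$*
$$
\Big|\alpha^2\mathscr E^{(n)}(\alpha)-\alpha^2e^{\rm P}-\sum_{\ell=0}^b\alpha^{-\ell}E_\ell\Big|
\le \frac{C^{b+1}\sqrt{(b+1)!}}{\alpha^{b+1}} .
$$
*Moreover, $|E_\ell|\le C^\ell\sqrt{\ell!}$ for $\ell\ge1$.*

### Previous results

The leading term of the ground state energy is due to Donsker and Varadhan [5], with a quantitative proof by Lieb and Thomas [12]. Frank and Seiringer [9] established the second term for confined polarons with $C^{3,\delta}$ boundary. The torus and $\mathbb R^3$ were treated in [7] and [3].

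The best previous result in our setting is that of Brooks and Mitrouskas [2].

- Their main theorem [2, Theorem 1.2] is the expansion above for every $n$, with remainder $C(b)\alpha^{-b-1}$ for $\alpha\ge\alpha(b)$.
- When $\mathsf E^{(n)}$ is simple, they obtain the coefficient bound and the remainder $C^{b+1}(b+1)!\,\alpha^{-b-1}$ [2, Theorem 1.3]. They state the expectation that this extends to degenerate levels.
- They give recursive formulas for the coefficients [2, Theorems 1.5 and 1.6].

To my knowledge, theirs is the only previous proof. It first establishes a two-term expansion, using an $\alpha$-dependent ultraviolet cutoff, coherent states, IMS localization in Fock space and a Feshbach estimate. It then constructs quasimodes for a Gross-transformed Hamiltonian. The factorial bounds require a second family of quasimodes and a separate combinatorial analysis.

### What is new

The main contribution is the proof. Its key step is Proposition 2, which transfers the classical coercivity (H) to the quantum model with no loss in powers of $\alpha$. After that, the linear recursion (11) gives both the limits of the eigenvalues and their complete expansions. We need no $\alpha$-dependent cutoff, localization, Gross transformation or combinatorics.

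The result is also stronger. It contains Theorems 1.2 and 1.3 of [2], removes the simplicity assumption from the latter, and replaces $(b+1)!$ by its square root. The appendix, which the proof does not use, recovers the coefficient formulas of [2].

We use no result of [2] or [9]. Besides textbook analysis, the only input is the standard diagonalization of independent harmonic oscillators, stated in (7).

Throughout, $c$ and $C$ denote positive constants independent of $\alpha$.

## 2. An inequality for the interaction

Put
$$
\varepsilon=\alpha^{-1},\qquad w_x=v_x-\varphi,\qquad W=\phi(w_x).
$$
The Weyl shift $a(f)\mapsto a(f)-\alpha\langle f,\varphi\rangle$ preserves $\mathcal Q$ and transforms $\alpha^2(\mathfrak H_\alpha-e^{\rm P})$ into
$$
H_\varepsilon=\varepsilon^{-2}h+\varepsilon^{-1}W+N .
$$
We must expand the min–max values $\lambda_n(\varepsilon)$ of $H_\varepsilon$.

### The classical inequality

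By Sobolev's inequality, $T^{-1}\psi^2\in H^1_0\subset L^6$. This potential is therefore infinitesimally form bounded with respect to $T$, and $h$ has form domain $H_0^1$ and compact resolvent. For $u\in H_0^1$ let
$$
\rho(u)=\int_\Omega|u(x)|^2w_x\,dx=T^{-1/2}|u|^2-\|u\|^2\varphi .
$$
Then $\rho(\psi)=0$. Expanding a square gives
$$
\mathcal E(u)-e^{\rm P}=\langle u,hu\rangle-\|\rho(u)\|^2\qquad\text{if }\|u\|=1. \tag{1}
$$

It follows that $h\ge0$ and $h\psi=0$. A normalized $u\in\ker h$ satisfies $\mathcal E(|u|)\le\mathcal E(u)\le e^{\rm P}$, so $|u|=\psi$ by (H). If such a $u$ were real and orthogonal to $\psi$, both $u$ and $(u+\psi)/\sqrt2$ would have modulus $\psi$, which is impossible. Hence $\ker h=\mathbb C\psi$, and the spectral gap gives
$$
\|Qu\|_{H^1}\le C\|h^{1/2}u\|. \tag{2}
$$

For normalized $u\ge0$ we have
$$
\langle u,hu\rangle=\langle u-\psi,h(u-\psi)\rangle\le C\|u-\psi\|_{H^1}^2 .
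$$
By (H), the left side of (1) is thus at least $c\langle u,hu\rangle$. So there is $\theta_0<1$ such that
$$
\|\rho(u)\|\le\theta_0\,\|u\|\,\|h^{1/2}u\|. \tag{3}
$$
This extends to all $u\in H_0^1$, because it is homogeneous, $\rho(u)=\rho(|u|)$, and $\|\nabla|u|\|\le\|\nabla u\|$.

### High modes

Let $(e_j)$ be a real orthonormal eigenbasis of $T$, with eigenvalues $0<t_1\le t_2\le\dots$. Let $\chi_m$ be the projection onto the modes $j>m$, so that $\chi_0=1$. The next lemma adapts an estimate of Frank and Schlein [8] to a domain. The gradient acts on the electron variable.

**Lemma 1.** *There are constants $\delta_m$, $m\ge0$, tending to zero, such that for $\Phi,\Psi\in\mathcal Q$*
$$
|\langle\Phi,a(\chi_mw_x)\Psi\rangle|\le\delta_m\min\Big\{\|(N+1)^{1/2}\Phi\|\,\|\nabla\Psi\|,\ \|\Phi\|\,\|N^{1/2}\nabla\Psi\|\Big\}.
$$

*Proof.* Let $F(x,y)$ be a finite sum of products of $H_0^1$ functions, extended by zero, and let $\mu>0$. The Fourier transform of $x\mapsto F(x,x)$ is $(2\pi)^{-3/2}\int\hat F(p-k,k)\,dk$. By rearrangement,
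$$
\int_{\mathbb R^3}\frac{dk}{|p-k|^2(k^2+\mu^2)}\le\int_{\mathbb R^3}\frac{dk}{k^2(k^2+\mu^2)}=\frac{2\pi^2}{\mu}.
$$
Cauchy–Schwarz and Plancherel therefore give
$$
\int|F(x,x)|^2dx\le\frac1{4\pi\mu}\big(\|\nabla_x\nabla_yF\|^2+\mu^2\|\nabla_xF\|^2\big).
$$

Take $F=T_y^{-1/2}\chi_mf$, with $\chi_m$ acting on $y$, and $\mu^2=t_{m+1}$. Then $F(x,x)=\langle\chi_mv_x,f(x,\cdot)\rangle$, and the bracket is at most $2\|\nabla_xf\|^2$. By density, for all $f\in H^1_0\otimes L^2$,
$$
\big\|\langle\chi_mw_x,f(x,\cdot)\rangle\big\|_{L^2(dx)}\le\delta_m\|\nabla_xf\|,
\qquad \delta_m=(2\pi)^{-1/2}t_{m+1}^{-1/4}+t_1^{-1/2}\|\chi_m\varphi\| .
$$
Apply this to the first phonon variable of each $k$-phonon component $\Psi^{(k)}$:
$$
|\langle\Phi,a(\chi_mw_x)\Psi\rangle|\le\delta_m\sum_{k\ge1}\sqrt k\,\|\Phi^{(k-1)}\|\,\|\nabla\Psi^{(k)}\|.
$$
Cauchy–Schwarz, with $\sqrt k$ attached to either factor, gives the two bounds. ∎

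### The quantum inequality

**Proposition 2.** *There are $\theta<1$ and $M\ge1$ such that*
$$
|\langle\Psi,W\Psi\rangle|\le2\theta\,\|h^{1/2}\Psi\|\,\|(N+M)^{1/2}\Psi\|\qquad\text{for all }\Psi\in\mathcal Q .
$$

*Proof.* Write $W=W_<+W_>$, where $W_>=\phi(\chi_mw_x)$.

We treat the low modes as classical variables, in the spirit of [12, 9]. Represent $\mathcal F$ as an $L^2$ space on which the commuting operators $q_j=\phi(e_j)$, $j\le m$, act by multiplication. Then $\Psi$ is a function $s\mapsto\Psi_s$ with values in $H_0^1(\Omega)$. By (3),
$$
|\langle\Psi,W_<\Psi\rangle|
=\Big|\int\sum_{j\le m}q_j(s)\langle e_j,\rho(\Psi_s)\rangle\,ds\Big|
\le\theta_0\int|q(s)|\,\|\Psi_s\|\,\|h^{1/2}\Psi_s\|\,ds .
$$
Since $q_j^2\le4a^*(e_j)a(e_j)+2$, we have $|q|^2\le 4N+2m$. Hence
$$
|\langle\Psi,W_<\Psi\rangle|\le2\theta_0\,\|h^{1/2}\Psi\|\,\|(N+m/2)^{1/2}\Psi\| .
$$

For the high modes put $a_>=a(\chi_mw_x)$. Since $\rho(\psi)=0$, we have $Pa_>P=0$, so
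$$
\langle\Psi,a_>\Psi\rangle=\langle\Psi,a_>Q\Psi\rangle+\langle Q\Psi,a_>P\Psi\rangle .
$$
Apply the first bound of Lemma 1 to the first term and the second bound to the second term. Using (2), we get
$$
|\langle\Psi,W_>\Psi\rangle|
\le2\delta_m\big(\|\nabla Q\Psi\|+\|\nabla\psi\|\,\|Q\Psi\|\big)\|(N+1)^{1/2}\Psi\|
\le 2C\delta_m\|h^{1/2}\Psi\|\,\|(N+1)^{1/2}\Psi\|,
$$
where $C$ does not depend on $m$. Fix $m\ge2$ so that $\theta=\theta_0+C\delta_m<1$, and take any $M\ge m/2$. ∎

By Proposition 2, $\pm\varepsilon^{-1}W\le\theta(\varepsilon^{-2}h+N+M)$. So the form $H_\varepsilon$ is closed on $\mathcal Q$, and
$$
H_\varepsilon+M\ge(1-\theta)\big(\varepsilon^{-2}h+N+M\big)\qquad\text{for all }\varepsilon>0. \tag{4}
$$
This is the only a priori estimate we need.

## 3. The Bogoliubov Hamiltonian

Let $Y=h^{-1/2}Q$. Both $P$ and $Y$ map $L^2$ boundedly into $H^1_0$. Apply the second bound of Lemma 1 to the annihilation part of $W$ and, after taking adjoints, to the creation part. This shows that the forms
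$$
A=YWY,\qquad B=YWP,\qquad B^*=PWY
$$
define operators on $D(N^{1/2})$, with
$$
\|A\Psi\|+\|B\Psi\|+\|B^*\Psi\|\le C\|(N+1)^{1/2}\Psi\|. \tag{5}
$$
Since $YP=0$, the definition of $\mathbb H$ reads $P\otimes\mathbb H=PN-B^*B$, in the sense of forms.

For real $u,u'\in H_0^1$, the partial matrix element of $W$ is an ordinary field operator:
$$
\langle u,Wu'\rangle_{L^2(\Omega)}=\phi\big(T^{-1/2}(uu')-\langle u,u'\rangle\varphi\big). \tag{6}
$$
Define $\kappa:\operatorname{Ran}Q\to L^2(\Omega)$ by $\kappa g=2T^{-1/2}(\psi\,Yg)$. For any real orthonormal basis $(g_j)$ of $\operatorname{Ran}Q$, (6) gives
$$
B(\psi\otimes\xi)=\tfrac12\sum_jg_j\otimes\phi(\kappa g_j)\xi .
$$
The operator $\kappa$ has three properties.

- It is Hilbert–Schmidt: take the vacuum for $\xi$ and use (5).
- It is injective, because $\psi>0$.
- Its norm is at most $\theta_0$: insert $u=\psi+tYg$ with $g$ real into (3), note that $\rho(u)=t\kappa g+O(t^2)$, and let $t\to0$.

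Choose the $g_j$ to be eigenvectors of $\kappa^*\kappa$. Then $\kappa g_j=k_j^{1/2}y_j$, where $(y_j)_{j\ge1}$ is real and orthonormal, $0<k_j\le\theta_0^2$, and $\sum_jk_j<\infty$. Thus
$$
\mathbb H=N-\tfrac14\sum_jk_j\,\phi(y_j)^2 .
$$

We use the following standard fact (see [1], or [13, Theorem 2 and the commutative example in §1.3]). For any operator of this form with $0\le k_j$, $\sup_j k_j<1$ and $\sum_j k_j<\infty$, put $\omega=(1-\sum_jk_j|y_j\rangle\langle y_j|)^{1/2}$. Then there is a unitary $U$ on $\mathcal F$, which rescales each oscillator, such that
$$
U\mathbb HU^*=d\Gamma(\omega)+\tfrac12\operatorname{Tr}(\omega-1),\qquad
U\phi(y)U^*=\phi(\omega^{-1/2}y)\quad\text{for real }y. \tag{7}
$$

In our case $c\le\omega\le1$, and $\omega$ has infinitely many eigenvalues below $1$, accumulating only at $1$. So the spectrum of $d\Gamma(\omega)$ in $[0,1)$ is discrete and infinite. Every $\mathsf E^{(n)}$ is therefore an isolated eigenvalue of finite multiplicity.

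Since $\phi(y_j)^2\le4a^*(y_j)a(y_j)+2$, we may enlarge $M$ so that
$$
c(N+1)\le\mathbb H+M\le N+M. \tag{8}
$$

For $k\ge1$ let $\mathcal H_k\subset\mathcal H$ be the spectral subspace $\{\mathbb H+M\le k\}$, and put $\mathcal D=\bigcup_k\mathcal H_k$. A similar filtration, by excitation number, is used in [2, §4].

**Lemma 3.** *The operators $A,B,B^*$ map $\mathcal H_k$ into $\mathcal H_{k+1}$ with norm at most $C\sqrt k$. The operator $N$ maps $\mathcal H_k$ into $\mathcal H_{k+2}$ with norm at most $Ck$. Here $C$ is independent of $k$.*

*Proof.* The norm bounds for $A,B,B^*$ follow from (5) and (8). By (7) and $0\le\omega\le1$, a field operator raises the $\mathbb H$-energy by at most $1$. By (6), the same holds for $A,B,B^*$. The statement about $N$ follows from $PN=P\otimes\mathbb H+B^*B$, since $N$ acts only on $\mathcal F$. ∎

## 4. The resolvent

We remove the negative powers of $\varepsilon$ by rescaling the excited electron states. Put
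$$
S=P+\varepsilon Y,\qquad S^{-1}=P+\varepsilon^{-1}h^{1/2}.
$$
Since $hP=0$ and $PWP=0$, the form $S(H_\varepsilon-z)S$ is the polynomial
$$
L_\varepsilon(z)=L_0(z)+\varepsilon A+\varepsilon^2Y^2(N-z),\qquad L_0(z)=Q+B+B^*+P(N-z).
$$
More precisely, with the left side understood as a form,
$$
\langle\Psi,(H_\varepsilon-z)Sg\rangle=\langle S^{-1}\Psi,L_\varepsilon(z)g\rangle
\qquad(\Psi\in\mathcal Q,\ g\in\mathcal D). \tag{9}
$$
This is immediate when $\Psi$ has finitely many phonons, and it extends to $\mathcal Q$ by continuity. Inequality (4) gives
$$
\|S^{-1}\Psi\|^2\le(1-\theta)^{-1}\langle\Psi,(H_\varepsilon+M)\Psi\rangle. \tag{10}
$$

On $\mathcal D$ we have $L_0(z)Q=Q+B^*$ and $L_0(z)(P-B)=P(\mathbb H-z)$. Hence, for $z\notin\sigma(\mathbb H)$,
$$
G(z)=Q+(P-B)(\mathbb H-z)^{-1}(P-B^*)
$$
satisfies $L_0(z)G(z)=1$ on $\mathcal D$. It maps $\mathcal H_k$ into $\mathcal H_{k+2}$. It is also bounded on $\mathcal H$, locally uniformly in $z$. Indeed, $B(N+1)^{-1/2}$ and its adjoint are bounded by (5), and $(N+1)^{1/2}(\mathbb H-z)^{-1}(N+1)^{1/2}$ is bounded by (8).

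Given $f\in P\mathcal H_k$, we solve $L_\varepsilon(z)\sum_\ell\varepsilon^\ell f_\ell=f$ order by order:
$$
f_{-1}=0,\qquad f_0=G(z)f,\qquad
f_\ell=-G(z)\big(Af_{\ell-1}+Y^2(N-z)f_{\ell-2}\big)\quad(\ell\ge1). \tag{11}
$$

**Lemma 4.** *Fix $k$ and $\varepsilon_0\in(0,1]$. Let $Z\subset\mathbb C\setminus\sigma(\mathbb H)$ be compact, and suppose that its distance to $\sigma(H_\varepsilon)$ is bounded below by a positive constant for $0<\varepsilon\le\varepsilon_0$. Then there is $C$ such that*
$$
\Big\|(H_\varepsilon-z)^{-1}f-S\sum_{\ell<b}\varepsilon^\ell f_\ell\Big\|\le C^{b}\sqrt{b!}\;\varepsilon^b
$$
*for all $b\ge1$, $z\in Z$, $0<\varepsilon\le\varepsilon_0$ and normalized $f\in P\mathcal H_k$.*

*Proof.* By induction, $f_\ell\in\mathcal H_{k+2+3\ell}$. Lemma 3 then gives
$$
\|f_\ell\|\le C\big(\sqrt\ell\,\|f_{\ell-1}\|+\ell\,\|f_{\ell-2}\|\big).
$$
Since $\ell\sqrt{(\ell-2)!}\le\sqrt{2\,\ell!}$ for $\ell\ge2$, another induction gives $\|f_\ell\|\le C_1^{\ell+1}\sqrt{\ell!}$ for a suitable $C_1$.

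The vector $g=\sum_{\ell<b}\varepsilon^\ell f_\ell$ satisfies $L_\varepsilon(z)g=f+\varepsilon^br$, where
$$
r=Af_{b-1}+Y^2(N-z)(f_{b-2}+\varepsilon f_{b-1}),\qquad\|r\|\le C_2^{b}\sqrt{b!}.
$$
Take $\Psi=(H_\varepsilon-\bar z)^{-1}\Phi$ in (9), with $\Phi\in\mathcal H$ arbitrary. Since $f=Pf$, we obtain
$$
\big\langle\Phi,\,Sg-(H_\varepsilon-z)^{-1}f\big\rangle=\varepsilon^b\langle S^{-1}\Psi,r\rangle .
$$
By (10) and the assumption on $Z$, $\|S^{-1}\Psi\|\le C\|\Phi\|$. The claim follows. ∎

The case $b=1$ already identifies the limits of the eigenvalues.

**Lemma 5.** *As $\varepsilon\to0$, the operator $\mathcal R_\varepsilon=(H_\varepsilon+M)^{-1}$ converges in norm to $\mathcal R_0=P\otimes(\mathbb H+M)^{-1}$. In particular, $\lambda_n(\varepsilon)\to\mathsf E^{(n)}$ for every $n$.*

*Proof.* Let $P_k$ be the projection onto $P\mathcal H_k$. By (4) and (8), Lemma 4 applies with $Z=\{-M\}$. For $f\in P\mathcal H_k$ we have $Sf_0=\mathcal R_0f+\varepsilon Yf_0$. Hence
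$$
\|(\mathcal R_\varepsilon-\mathcal R_0)P_k\|\le C_k\,\varepsilon .
$$
If $\varepsilon$ is so small that $\varepsilon^{-2}h\ge kQ$, then (4) and (8) give
$$
H_\varepsilon+M\ge(1-\theta)(kQ+\mathbb H+M)\ge(1-\theta)\,k\,(1-P_k).
$$
Therefore
$$
\|\mathcal R_\varepsilon(1-P_k)\|\le\|\mathcal R_\varepsilon^{1/2}\|\,\|\mathcal R_\varepsilon^{1/2}(1-P_k)\|\le(1-\theta)^{-1}k^{-1/2}.
$$
Also $\|\mathcal R_0(1-P_k)\|\le1/k$. Letting $\varepsilon\to0$ and then $k\to\infty$ proves norm convergence.

The $n$th max–min values of $\mathcal R_\varepsilon$ and $\mathcal R_0$ are $(\lambda_n(\varepsilon)+M)^{-1}$ and $(\mathsf E^{(n)}+M)^{-1}$. They differ by at most $\|\mathcal R_\varepsilon-\mathcal R_0\|$. ∎

## 5. From resolvents to eigenvalues

This section is general perturbation theory and does not involve the polaron.

Call a square-matrix-valued function $X$ on an interval $(0,\varepsilon_0]$ *Gevrey* if there are matrices $X_\ell$ and a constant $C$ such that the remainders $\operatorname{Rem}_bX=X-\sum_{\ell<b}\varepsilon^\ell X_\ell$ satisfy
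$$
r_b(X):=\sup_{0<\varepsilon\le\varepsilon_0}\varepsilon^{-b}\|\operatorname{Rem}_bX\|\le C^{b+1}\sqrt{b!}\qquad\text{for all }b\ge0 .
$$
We allow $\varepsilon_0$ to decrease finitely many times. Note that $\|X_b\|\le r_b(X)$. The estimates in the Theorem thus amount to saying that $\lambda_n$ is Gevrey.

**Lemma 6.** *Sums and products of Gevrey functions are Gevrey. If $X$ is Gevrey and $X_0=0$, then $X/\varepsilon$ is Gevrey, and so is $g(X)$ for every $g$ analytic near $0$. These statements hold uniformly for families with common $C$ and $\varepsilon_0$.*

*Proof.* Sums are clear, and $r_b(X/\varepsilon)=r_{b+1}(X)$. The identity
$$
\operatorname{Rem}_b(XX')=\sum_{\ell<b}\varepsilon^\ell X_\ell\operatorname{Rem}_{b-\ell}X'+(\operatorname{Rem}_bX)X'
$$
gives $r_b(XX')\le\sum_{\ell\le b}r_\ell(X)\,r_{b-\ell}(X')$. Since $\ell!\,(b-\ell)!\le b!$, the norm
$$
\|X\|_t=\sum_{b\ge0}\frac{t^b\,r_b(X)}{\sqrt{b!}}
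$$
is submultiplicative. It is finite for some $t>0$ exactly when $X$ is Gevrey. This proves the claim about products.

If $X_0=0$, then $r_0(X)\le\varepsilon_0r_1(X)$, so $\|X\|_t$ becomes arbitrarily small as $t$ and $\varepsilon_0$ decrease. For $g(x)=\sum_jc_jx^j$ we then have $\|g(X)\|_t\le\sum_j|c_j|\,\|X\|_t^j<\infty$. ∎

The next proof combines des Cloizeaux's effective matrix [4] with the reduction process of Rellich and Kato [10, Chapter II]. Related results for Denjoy–Carleman classes appear in [11].

**Lemma 7.** *Let $K_\varepsilon$ be self-adjoint operators on a Hilbert space, and let $\gamma$ be a circle centered at $\lambda\in\mathbb R$. Suppose that, for small $\varepsilon>0$:*

1. *The circle $\gamma$ avoids $\sigma(K_\varepsilon)$, and the spectral projection $\Pi$ of $K_\varepsilon$ for its interior has rank $d<\infty$.*
2. *For a fixed isometry $J$ from $\mathbb C^d$ into the Hilbert space, $F(z)=J^*(K_\varepsilon-z)^{-1}J$ is Gevrey, uniformly in $z\in\gamma$, with $F_0(z)=(\lambda-z)^{-1}$.*

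*Then the $d$ eigenvalues inside $\gamma$, listed in increasing order, are Gevrey.*

*Proof.* The coefficients $F_\ell(z)$ are continuous on $\gamma$, being inductively uniform limits of continuous functions. Hence the matrices
$$
D=J^*\Pi J=-\frac1{2\pi i}\oint_\gamma F(z)\,dz,\qquad
D'=J^*K_\varepsilon\Pi J=-\frac1{2\pi i}\oint_\gamma zF(z)\,dz
$$
are Gevrey, and $D_0=1$. For small $\varepsilon$, the map $\Pi JD^{-1/2}$ is an isometry of $\mathbb C^d$ into $\operatorname{Ran}\Pi$. It is onto because the dimensions agree. So the eigenvalues in question are exactly those of the Hermitian matrix
$$
X=D^{-1/2}D'D^{-1/2},
$$
which is Gevrey by Lemma 6.

We now use induction on $d$. Suppose first that every $X_\ell$ is a multiple of the identity, as always happens when $d=1$. Then each eigenvalue of $X$ differs from the scalar $\sum_{\ell<b}\varepsilon^\ell X_\ell$ by at most $\|\operatorname{Rem}_bX\|$, and we are done.

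Otherwise let $X_j$ be the first nonscalar coefficient. Write $X=p(\varepsilon)+\varepsilon^j\tilde X$, where $p$ is a real polynomial and $\tilde X$ is Hermitian and Gevrey, with $\tilde X_0=X_j$. Every eigenvalue of $X_j$ has multiplicity less than $d$. On a small circle around such an eigenvalue,
$$
(\tilde X-z)^{-1}=(X_j-z)^{-1}\big(1+(\tilde X-X_j)(X_j-z)^{-1}\big)^{-1}
$$
is uniformly Gevrey by Lemma 6. Since $\tilde X\to X_j$, the induction hypothesis applies to $\tilde X$, with an isometry onto the corresponding eigenspace of $X_j$. Thus all ordered eigenvalues of $\tilde X$ are Gevrey. As $\varepsilon^j>0$, so are those of $X$. ∎

## 6. Proof of the Theorem

Let $\lambda=\mathsf E^{(n)}$ have multiplicity $d$, and let $\nu+1,\dots,\nu+d$ be the indices $j$ with $\mathsf E^{(j)}=\lambda$. Choose a circle $\gamma$ centered at $\lambda$ whose closed disc contains no other point of $\sigma(\mathbb H)$.

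By Lemma 5, $\lambda_j(\varepsilon)\to\mathsf E^{(j)}$ for $j\le\nu+d+1$. For small $\varepsilon$, the min–max principle then shows that the spectrum of $H_\varepsilon$ below $\lambda_{\nu+d+1}(\varepsilon)$ consists of the discrete eigenvalues $\lambda_1(\varepsilon),\dots,\lambda_{\nu+d}(\varepsilon)$. So $\gamma$ stays a fixed distance away from $\sigma(H_\varepsilon)$ and encloses exactly $\lambda_{\nu+1}(\varepsilon),\dots,\lambda_{\nu+d}(\varepsilon)$.

Let $J$ be an isometry of $\mathbb C^d$ onto $\psi\otimes\ker(\mathbb H-\lambda)$. This space lies in some $P\mathcal H_k$, and
$$
J^*S=J^*,\qquad J^*G(z)J=(\lambda-z)^{-1}.
$$
By Lemma 4 with $Z=\gamma$, the matrix $J^*(H_\varepsilon-z)^{-1}J$ is uniformly Gevrey on $\gamma$, with leading term $(\lambda-z)^{-1}$. Lemma 7 now shows that
$$
\lambda_n(\varepsilon)=\alpha^2\big(\mathscr E^{(n)}(\alpha)-e^{\rm P}\big)
$$
is Gevrey. Its constant term is $\mathsf E^{(n)}$ by Lemma 5. After enlarging $C$, the bounds on $r_{b+1}(\lambda_n)$ and on $|E_\ell|\le r_\ell(\lambda_n)$ are those stated in the Theorem. ∎

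## Appendix. The coefficient formulas of Brooks and Mitrouskas

The recursion (11) and the matrix $X$ already determine the coefficients. For completeness we also derive the formulas of [2, Theorems 1.5 and 1.6].

Keep the notation of Section 6, and let $F,\Pi,D,D',X$ be as in Lemma 7 for $K_\varepsilon=H_\varepsilon$. Write $n=\nu+s$, and let $E(\varepsilon)=\sum_\ell\varepsilon^\ell E_\ell$ be the formal series of $\lambda_n$. Put
$$
R=-Y^2,\qquad V=\varepsilon W+\varepsilon^2(N-E(\varepsilon)).
$$
Let $\mathcal S$ be $(\lambda-\mathbb H)^{-1}$ on $\ker(\mathbb H-\lambda)^\perp$ and zero on $\ker(\mathbb H-\lambda)$. Define a formal series $\mathbb V=O(\varepsilon)$ and Hermitian matrices $\mathsf M_k$ by
$$
\varepsilon^{-2}\sum_{i\ge0}PV(RV)^iP=P(\mathbb H-\lambda)+\mathbb V,\qquad
J^*\sum_{j\ge0}\mathbb V(\mathcal S\mathbb V)^jJ=\sum_{k\ge1}\varepsilon^k(\mathsf M_k-E_k). \tag{12}
$$
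These are the matrices $M_k$ of [2], written by means of generating series.

**Proposition 8.** *For every $\ell\ge1$, the $s$th eigenvalue of $\sum_{k=1}^\ell\varepsilon^k\mathsf M_k$ equals $\sum_{k=1}^\ell\varepsilon^kE_k+O(\varepsilon^{\ell+1})$. If $d=1$, then $E_k=\mathsf M_k$ for $k\ge1$, and $E_k=0$ for odd $k$.*

*Proof.* Splitting the resolvent with $\Pi$ gives $F(z)=\zeta(z)^{-1}+\eta(z)$, where
$$
\zeta(z)=D^{-1/2}(X-z)D^{-1/2},\qquad \eta(z)=J^*(1-\Pi)(H_\varepsilon-z)^{-1}J .
$$
On the closed disc bounded by $\gamma$, $\eta$ is holomorphic and $\|\eta\|\le C\|1-D\|=O(\varepsilon)$. So $\Sigma=F^{-1}=(1+\zeta\eta)^{-1}\zeta$ is holomorphic there.

For real $z$ and $0\le t\le1$, the matrices $(1+t\zeta\eta)^{-1}\zeta$ are Hermitian and have constant rank. Hence $\Sigma(z)$ and $X-z$ have the same numbers of negative, zero and positive eigenvalues. In particular, the $s$th eigenvalue of $\Sigma(\lambda_n(\varepsilon))$ is zero.

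On $\gamma$, the series of $F$ is the compression to $\operatorname{Ran}J$ of the formal inverse (11) of $L_\varepsilon(z)$. The series of $\Sigma$ is therefore the formal Schur complement of $L_\varepsilon(z)$ onto $\operatorname{Ran}J$. We compute it by eliminating first $\operatorname{Ran}Q$ and then the complement of $\operatorname{Ran}J$ in $\operatorname{Ran}P$. This only requires inverting $\mathbb H-z$ on $\ker(\mathbb H-\lambda)^\perp$, so the coefficients are holomorphic on the disc. By the maximum principle, the expansion of $\Sigma$ holds uniformly on the disc.

We may thus substitute $z=\lambda_n(\varepsilon)\sim E(\varepsilon)$. The first elimination gives
$$
\varepsilon^{-2}\big(PVP-PVY(1+YVY)^{-1}YVP\big),
$$
which is the first series in (12). The second elimination gives the second series in (12). Hence
$$
\Sigma(\lambda_n(\varepsilon))=\sum_{k=1}^\ell\varepsilon^k(\mathsf M_k-E_k)+O(\varepsilon^{\ell+1}).
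$$
Taking the $s$th eigenvalue proves the first claim, and gives $E_k=\mathsf M_k$ when $d=1$.

Finally, $\Theta=(-1)^N(P-Q)$ commutes with $G(z)$ and $Y^2(N-z)$, and anticommutes with $A$. If $d=1$, a vector $f$ spanning $\operatorname{Ran}J$ is an eigenvector of $\Theta$. By (11), $f_\ell\perp f$ for odd $\ell$. So the series of $F$ is even in $\varepsilon$, and hence so is that of $\lambda_n=D'/D$. ∎
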